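# On the Traveling Salesman Problem with Squared Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In wireless networks, the cost of a link is modeled as a power of its length. This leads to the problem TSP$(d,\alpha)$: given points in $\mathbb R^d$, find a tour that visits each point exactly once and minimizes the sum of the $\alpha$-th powers of its edge lengths. For $\alpha>1$ the problem is APX-hard in three dimensions. In the plane only constant-factor approximations were known, even for squared distances.

We give a deterministic polynomial-time approximation scheme (PTAS) in the plane for every fixed $\alpha>1$. It runs in time $2^{(1/\varepsilon)^{O(1)}}n^{O(1)}$. The same holds when points may be revisited, where a PTAS was known only for $\alpha\ge2$.

The proof has two parts. We first solve a variant in which every visit has a price, by cutting the instance at auxiliary points that force no detours. We then show that prices given by nearest-neighbor distances are high enough to pay for removing all repeated visits.

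**Keywords:** Traveling salesman, Squared distances, Separators, Geometric approximation

## 1 Introduction

Let $P$ be a set of $n$ points in $\mathbb R^d$. A *walk* is a cyclic sequence of points of $P$ in which every point occurs. Its entries are *visits*, and consecutive visits form a *step*. A walk with exactly one visit to each point is a *tour*. For $\alpha>0$, the weight of a walk $W$ is
$$w(W)=\sum_{\text{steps }uv}|uv|^\alpha .$$
TSP$(d,\alpha)$ asks for a tour of minimum weight, and Rev-TSP$(d,\alpha)$ for a walk of minimum weight.

For $\alpha=1$ both are the Euclidean TSP, for which Arora [3] and Mitchell [20] gave a PTAS. For $\alpha<1$ the weights form a doubling metric, and the PTAS of Bartal et al. [6] applies. For $\alpha>1$ the triangle inequality fails. Funke et al. [15] studied this case for energy-efficient communication and obtained a $2\cdot3^{\alpha-1}$-approximation. De Berg et al. [8] gave a 5-approximation for TSP$(2,2)$. Algorithms for the relaxed triangle inequality also apply [2, 7, 21], and Mömke's [21] gives the factor 4.5 for $\alpha=2$.

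De Berg et al. also proved that both problems are APX-hard for $d\ge3$ and $\alpha>1$, and that Rev-TSP$(2,\alpha)$ has a PTAS for $\alpha\ge2$. Their work leaves the following question, which to our knowledge has remained open.

> Does TSP$(2,\alpha)$ have a PTAS for $\alpha=2$, or for any $\alpha>1$? Does Rev-TSP$(2,\alpha)$ have one for $1<\alpha<2$?

There are two obstacles. The first is the objective. A densely sampled curve has almost no weight but may cross the lines of a quadtree many times, so detours to portals cannot be paid for. The second is the constraint. Schemes for the TSP create repeated visits and then skip them, but skipping the middle points of $m$ equal collinear steps multiplies their weight by $m^{\alpha-1}$.

To treat the obstacles separately, we introduce an intermediate problem. Put $N=13824$. We assume $n>N$, since smaller instances can be solved by enumeration. Let $r(u)$ be the distance from $u\in P$ to its $N$-th nearest other point of $P$.

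**Priced TSP.** Given $P\subset\mathbb R^2$ and $C\ge0$, find a walk $W$ that minimizes
$$c(W)=w(W)+C\sum_{\text{visits }u}r(u)^\alpha .$$

The case $C=0$ is Rev-TSP$(2,\alpha)$.

**Separators and Squared Distances.** Bandyapadhyay and Varadarajan [5] met a similar pair of obstacles in $k$-means. They replaced the bound on the number of centers by a price per center. They then cut the instance with the separator of Bhattiprolu and Har-Peled [9]. This separator supplies auxiliary points that take over the connections crossing the cut without an additive detour, so squaring the distances does no harm. The auxiliary points cost only an $\varepsilon$-fraction of the total. Their analysis gave a local search PTAS for the priced problem and a bicriteria scheme for $k$-means. A PTAS for $k$-means in fixed dimension followed in [11, 14].

### 1.1 Our Results and Techniques

We answer both questions positively. For every fixed $\alpha>1$, we obtain $(1+\varepsilon)$-approximations for Rev-TSP$(2,\alpha)$ (Theorem 10) and TSP$(2,\alpha)$ (Theorem 14) in time $2^{(1/\varepsilon)^{O(1)}}n^{O(1)}$.

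Unless P = NP, neither result extends to three dimensions [8], and TSP$(2,\alpha)$ has no fully polynomial scheme. For the latter, note that $n$ lattice points have a tour of weight $n$ if their grid graph is Hamiltonian, and otherwise every tour weighs at least $n-1+2^{\alpha/2}$. Deciding which case holds is NP-hard [17].

Our approach resembles that of [5]: we put a price in place of the constraint, and cut at auxiliary points that cause no detour. Our auxiliary points, called *guards*, lie on the candidate edges that cross the cut. Splitting an edge at guards never increases its weight, so we pay only for the cut itself. Unlike in [5], our prices are not uniform and the solution must be connected. We therefore select the guards with Klein's weighted decomposition [19] instead of sphere separators, and we optimize by dynamic programming. This is Section 2.

Section 3 converts a walk into a tour by local exchanges. The price $r(u)^\alpha$ is large enough to pay for removing a repeated visit to $u$. At the same time, these prices sum to only a constant times the optimum.

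Several ingredients come from earlier work. Computing a light spanner and then decomposing it is the approach of [4, 19, 22]; see [18] for recent schemes on geometric intersection graphs. The greedy spanner and the last step of Lemma 5 are due to Althöfer et al. [1]. Lemma 4 is analogous to the crossing bound for Euclidean greedy spanners in [13]. Lemma 11 is a packing argument of the kind used for 2-opt by Chandra et al. [10]. Vertex prices for degree constraints go back to Held and Karp [16].

**Conventions.** We fix $\alpha>1$, and constants in $O(\cdot)$ may depend on it. We use the real RAM model, with powers of distances evaluated at unit cost. We assume that no three points are collinear. This can be arranged by moving each point by an $\varepsilon$-fraction of the smallest distance, which changes all weights by a factor $1\pm O(\varepsilon)$.

We write $D(x,t)$ for the closed disk of radius $t$ about $x$. Let $T$ be a Euclidean minimum spanning tree of $P$. It has no crossings, its degrees are at most 6, and $w(T)\le w(W)$ for every walk $W$.

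By convexity, $(a+b)^\alpha\le\lambda^{1-\alpha}a^\alpha+(1-\lambda)^{1-\alpha}b^\alpha$ for $a,b\ge0$ and $0<\lambda<1$. Taking $\lambda^{1-\alpha}=1+\eta$ gives a constant $\kappa$ with the following property. If $0<\eta\le1$ and $W'$ arises from a cyclic sequence $W$ by moving its $i$-th entry a distance $d_i$, for every $i$, then
$$w(W')\le(1+\eta)\,w(W)+\kappa\,\eta^{1-\alpha}\sum_i d_i^\alpha. \tag{1}$$

## 2 PTAS for Priced TSP

Fix $C\ge0$ and $0<\delta\le1$. Put
$$\pi(u)=\tfrac12Cr(u)^\alpha,\qquad c(uv)=|uv|^\alpha+\pi(u)+\pi(v).$$
Then $c(W)$ is the sum of the costs $c(uv)$ over the steps of $W$. Let $OPT_c$ be its minimum. Since $OPT_c\ge w(T)+2\sum_u\pi(u)$, we have $c(T)\le3\,OPT_c$.

In this section, $O_*(\cdot)$ hides a factor polynomial in $(C+1)/\delta$. The polynomial depends only on $\alpha$.

### 2.1 The Algorithm

The algorithm builds a graph $G$ with straight edges, cuts it, and solves what remains exactly. We write $d_G$ for shortest-path distance in $G$ under the costs $c$. Line 3 is described in Section 2.2.4, and lines 4–6 in Section 2.2.5.

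**Algorithm 1: Priced Walk**

1. $G\leftarrow T$.
2. For each pair $uv\notin T$, in order of nondecreasing cost, add $uv$ to $G$ if $d_G(u,v)>(1+\delta)c(uv)$.
3. Call PARTITION$(G,q)$ to obtain guards $Z$, a graph $G_Z$ on $P\cup Z$, and a set $X$ of its edges.
4. In the contracted graph $G_Z/X$, compute a cheapest closed walk through all vertices that contain a point of $P$.
5. Expand it to a closed walk in $G_Z$, using edges of $X$.
6. Move every visit to a guard to that guard's proxy in $P$, and return the result.

### 2.2 Analysis of the Algorithm

We show that few long edges of $G$ meet any disk, and that $c(G)=O_*(OPT_c)$. Together, these facts give a cheap set of guards.

For a segment $e=uv$ and a point $x$, define
$$t_e(x)=\min\{|ux|,|xv|\},\qquad g_e(x)=|uv|^\alpha-|ux|^\alpha-|xv|^\alpha .$$
Thus $g_e(x)$ is the weight saved by stopping at $x$. Put $\beta=(1-2^{1-\alpha})/4$ and $\rho=\beta/\alpha<1/4$. Choose $\theta>0$ with $1/\theta=O_*(1)$ such that
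$$\theta\le\rho/10,\qquad (C+1)(2\theta/\rho)^\alpha\le\delta/16,\qquad 2^\alpha(C+1)\theta^{\alpha-1}\le\beta. \tag{2}$$

**Observation 1.** *The radii $r(u)$ have the following properties.*

1. *A set of diameter at most $s$ contains at most $N$ points $u\in P$ with $r(u)>s$.*
2. *$R:=\sum_{u\in P}r(u)^\alpha=O(w(T))$.*

*Proof.* 1. If the set contains $N+1$ points of $P$, each of them has $r(u)\le s$.

2. The walk around $T$ has weight $2w(T)$ and visits each point at most six times. Assign to $u$ the $6N$ steps that follow its first visit, or all steps if there are fewer. They reach at least $N$ other points, so $r(u)$ is at most $6N$ times the longest of them. Each step is assigned to at most $6N$ points. Hence $R\le2(6N)^{\alpha+1}w(T)$. ∎

**Observation 2.** *The graph $G$ has the following properties.*

1. *$d_G(u,v)\le(1+\delta)c(uv)$ for all $u,v\in P$.*
2. *If $|pp'|\le2\theta\ell/\rho$ and $r(p),r(p')\le\theta\ell$, then $d_G(p,p')\le\delta\ell^\alpha/8$.*
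3. *If $e=uv\in G\setminus T$, then $g_e(x)<Cr(x)^\alpha$ for all $x\in P\setminus\{u,v\}$.*
4. *If $e=uv\in G\setminus T$, every path from $u$ to $v$ in $G-e$ costs more than $(1+\delta)c(e)$.*

*Proof.* 1. This holds by construction.

2. By (2), $c(pp')\le\delta\ell^\alpha/16$. Now apply part 1.

3. Otherwise $c(ux)+c(xv)\le c(uv)$. Both $ux$ and $xv$ are then cheaper than $uv$, so part 1 already held for them when $uv$ was examined. Hence $uv$ would not have been added.

4. Otherwise $e$ lies on a cycle of cost at most $(2+\delta)c(e)$. Let $e'$ be the edge of this cycle that was added last. Then $e'\notin T$ and $c(e')\ge c(e)$. The rest of the cycle costs at most $(1+\delta)c(e')$, so $e'$ would not have been added. ∎

#### 2.2.1 Density of the Spanner

The *lens* $L(e)$ of a segment $e$ is the union of the disks $D(z,\rho\,t_e(z))$ over all interior points $z$ of $e$. Every $x\in L(e)$ satisfies
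$$g_e(x)\ge\beta\,|e|^{\alpha-1}t_e(x)>0. \tag{3}$$

To see this, scale so that $|e|=1$, and let $x\in D(z,\rho t)$ with $t=t_e(z)\le1/2$. Then
$$g_e(z)=1-t^\alpha-(1-t)^\alpha\ge t-t^\alpha\ge4\beta t.$$
The distances from $x$ and $z$ to the ends of $e$ are at most 1, and $s\mapsto s^\alpha$ is $\alpha$-Lipschitz on $[0,1]$. Hence $g_e(x)\ge4\beta t-2\alpha\rho t=2\beta t$. Since $0<t_e(x)\le2t$, this proves (3).

**Lemma 3.** *The lens of every edge of $G$ contains $O_*(1)$ points of $P$.*

*Proof.* By (3), a point of $L(e)$ is at distance less than $|e|$ from both ends of $e$. So the lens of an edge of $T$ contains no point of $P$.

Let $e=uv\in G\setminus T$, and scale so that $|e|=1$. By (3) and Observation 2(3), every $x\in P\cap L(e)$ satisfies
$$\beta\,t_e(x)<Cr(x)^\alpha. \tag{4}$$
By symmetry it suffices to count those with $t_e(x)=|ux|$. Sort them by distance from $u$ and discard the first $N$. Each remaining point has $r(x)\le2t_e(x)$, so (4) and (2) give $t_e(x)>\theta$. Applying (4) and (2) again gives $r(x)>\theta$. By Observation 1(1), the disk $D(u,1)$ contains $O(\theta^{-2})$ such points. ∎

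**Lemma 4.** *Every disk of radius $t$ meets $O_*(1)$ edges of $G$ of length at least $t$.*

*Proof.* We first treat a single scale.

**Claim.** *A disk of radius $\ell$ meets $O_*(1)$ edges of $G$ with length in $[\ell,2\ell]$.*

Tile the plane with squares of diameter $\theta\ell$. The *type* of $p\in P$ is $p$ itself if $r(p)>\theta\ell$, and is the square containing $p$ otherwise. By Observation 1(1), the ends of the edges in question have $O_*(1)$ types. Suppose that $e=uv$ and $e'=u'v'$ are two such edges, where $u,u'$ have the same type and $v,v'$ have the same type.

They cannot both lie in $T$. If they did, $u'$ and $v'$ would lie in the same component of $T-e$. One of the shorter segments $uu'$ and $vv'$ would then reconnect $T-e$.

They cannot both lie outside $T$ either. Suppose they do, with $c(e')\le c(e)$. By Observation 2(2), there are paths from $u$ to $u'$ and from $v'$ to $v$, possibly empty, of cost at most $\delta\ell^\alpha/8$ each. These paths are too cheap to use $e$. Together with $e'$, they contradict Observation 2(4).

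So each pair of types carries at most two edges, which proves the claim.

Now consider the edges of length at least $t$ that meet $D(o,t)$. By the claim, we may discard those shorter than $100t/\rho$. Again by the claim, we may keep a $1/O_*(1)$ fraction of the others so that any two lengths differ by a factor of at least 10.

For each remaining edge $f$, let $x_f$ be its end farther from $o$. Then $|f|/2\le|ox_f|\le1.01|f|$, so the points $x_f$ are distinct. Keep a further constant fraction so that the directions of the vectors $x_f-o$ differ by at most $\rho/4$.

Let $e$ be the longest remaining edge, and pick $o'\in e\cap D(o,t)$. Let $f$ be any other remaining edge and put $d=|ox_f|$. Then $50t/\rho\le d\le|ox_e|/4$. With $\lambda=d/|ox_e|$, define
$$y=o+\lambda(x_e-o),\qquad z=o'+\lambda(x_e-o')\in e .$$
We have $|x_fy|\le\rho d/4$ and $|yz|\le t$, so $|x_fz|\le\rho d/2$. Also $t_e(z)\ge d-2t\ge d/2$. Therefore $x_f\in L(e)$, and Lemma 3 bounds the number of remaining edges. ∎

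Lemma 4 has two consequences that we use repeatedly. Every point of the plane lies on $O_*(1)$ edges of $G$. Every edge is crossed by $O_*(1)$ edges that are at least as long.

#### 2.2.2 Cost of the Spanner

**Lemma 5.** $c(G)=O_*(OPT_c)$.

*Proof.* We show that $c(G)=O_*(c(T))$. The degrees of $G$ are $O_*(1)$, so the terms $\pi(u)$ contribute $O_*(c(T))$ in total. We divide the edges $e\in G\setminus T$ into three classes.

*(i) Some $p\in P$ within distance $|e|$ of $e$ has $r(p)>\theta|e|$.* Charge $e$ to $p$. By Lemma 4, the point $p$ is charged by $O_*(1)$ edges in each length range $[2^i,2^{i+1})$. All of them are shorter than $r(p)/\theta$, so their total weight is $O_*(r(p)^\alpha)$. By Observation 1(2), this class has weight $O_*(w(T))$.

*(ii) The edge $e$ crosses some $f\in T$ with $|f|>\theta|e|$.* Charge $e$ to $f$. By Lemma 4, the edge $f$ meets $O_*(1+|f|/2^i)$ edges with length in $[2^i,2^{i+1})$. Summing over $2^i\le|f|/\theta$ gives weight $O_*(|f|^\alpha)$, because $\alpha>1$. So this class also has weight $O_*(w(T))$.

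*(iii) All other edges.* Let $e=uv$ be such an edge, and put $\ell=|e|$. Suppose that an edge of $T$ crosses $e$ at $z$, and let $x$ be an end of that tree edge. Then $|xz|\le\theta\ell$ and $r(x)\le\theta\ell$. If $t_e(z)\ge\theta\ell/\rho$, then $x\in L(e)$ and $t_e(x)\ge\theta\ell$. Now (3) and Observation 2(3) give $\beta\theta<C\theta^\alpha$, contrary to (2). Thus $T$ meets $e$ only within distance $\theta\ell/\rho$ of its ends.

On the sphere, the complement of $T$ is an open disk. Its boundary is the walk around $T$, whose visits we call *corners*. The component of $e\setminus T$ that contains the midpoint of $e$ is a chord of this disk. If an end of this chord is not at a corner, slide it forward along the boundary to the next corner.

The resulting chord $\bar e$ joins corners at points $p,p'$ with $|up|,|vp'|\le2\theta\ell/\rho$. The points $u,v,p,p'$ all have $r(\cdot)\le\theta\ell$. By Observation 2(2), the graph $G$ has paths from $u$ to $p$ and from $v$ to $p'$ of cost at most $\delta c(e)/8$ each. Call them the *connectors* of $e$.

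Color the edges of class (iii) greedily, longest first, so that crossing edges receive different colors. This takes $O_*(1)$ colors. Fix one color. The ends of its chords do not interleave along the boundary, since sliding preserves their weak cyclic order. Give each boundary step its cost $c$, and give the chord $\bar e$ the cost $(1+\delta/4)c(e)$.

We claim that any path between the ends of $\bar e$, made of boundary steps and other chords, costs at least $(1+\delta/2)c(e)$. Suppose that one is cheaper. Replace each chord $\bar f$ on it by $f$ and its connectors, which does not increase the cost. Then add the connectors of $e$. This joins $u$ to $v$ in $G$ at cost less than $(1+\delta)c(e)$. Each such $f$ has $c(f)<2c(e)$, so all the connectors are too cheap to contain $e$. This contradicts Observation 2(4).

Finally, delete one boundary step to obtain a path of cost at most $2c(T)$ through all corners. The chords span intervals of this path that are nested or have disjoint interiors. Process them from the innermost outward, each time replacing the current subpath between the ends of $\bar e$ by $\bar e$. By the claim, this lowers the cost of the path by at least $\delta c(e)/4$. Hence the edges of one color cost at most $8c(T)/\delta$ in total. ∎

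#### 2.2.3 Separator Theorem

We use the following result of Klein; see also [12].

**Theorem 6** (Klein [19]). *Given a planar graph $H$ with nonnegative edge weights $\omega$ and an integer $q\ge1$, one can find in polynomial time a set $X$ of edges with $\omega(X)\le\omega(H)/q$ such that $H/X$ has treewidth $O(q)$.*

The graph $G$ need not be planar. Let $H$ be the plane graph obtained from it by making every crossing point a vertex.

For a vertex $z$ of $H$, let $f(z)$ be a shortest edge of $G$ that contains $z$. The *proxy* $p(z)$ is $z$ itself if $z\in P$, and an end of $f(z)$ otherwise. The *price* of $z$ is $b(z)=c(f(z))$. In both cases,
$$|z\,p(z)|^\alpha+\pi(p(z))\le b(z). \tag{5}$$
We extend the costs $c$ to all vertices of $H$ by setting $\pi(z)=0$ for $z\notin P$.

#### 2.2.4 The Partitioning Algorithm

**Algorithm 2: PARTITION$(G,q)$**

1. Give each edge $zz'$ of $H$ the weight $\omega(zz')=|zz'|^\alpha+b(z)+b(z')$.
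2. Compute $X$ by Theorem 6. Let $Z$ be the set of ends of its edges. These are the *guards*.
3. Split every edge of $G$ at the guards in its interior. Let $G_Z$ be the resulting graph on $P\cup Z$.
4. Return $Z$, $G_Z$ and $X$.

Every edge of $X$ is an edge of $G_Z$, and $c(X)\le\omega(X)$. Edges of $G_Z$ may still cross, but not at guards.

**Observation 7.** *The output of PARTITION has the following properties.*

1. *The parts into which an edge $e$ of $G$ is split cost at most $c(e)$ in total.*
2. *$\sum_{z\in Z}b(z)\le\omega(X)=O_*(OPT_c)/q$.*

*Proof.* 1. Guards in the interior of $e$ have $\pi=0$, and $\sum a_i^\alpha\le(\sum a_i)^\alpha$ for nonnegative $a_i$.

2. The first inequality holds because each guard is an end of an edge of $X$.

For the second, an edge $f$ can equal $f(z)$ only when $z$ is one of its ends or a crossing with an edge at least as long. By Lemma 4 this happens $O_*(1)$ times, so $\sum_z b(z)=O_*(c(G))$. The degrees of $H$ are $O_*(1)$, and $w(H)\le w(G)$ as in part 1. Hence $\omega(H)=O_*(c(G))$. Now apply Lemma 5 and Theorem 6. ∎

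**Lemma 8.** *The graph $G_Z/X$ has treewidth $O_*(q)$.*

*Proof.* The vertices of $H/X$ are those of $G_Z/X$ together with the crossing points that are not guards. Take a tree decomposition of $H/X$ of width $O(q)$. In every bag, replace each such crossing point $z$ by the ends, in $G_Z/X$, of the edges of $G_Z$ through $z$. By Lemma 4, the bags grow by a factor $O_*(1)$.

Both ends of each edge of $G_Z/X$ now share a bag, because the edge either belongs to $H/X$ or passes through a replaced point.

A vertex $y$ now occurs exactly in the bags that previously contained $y$ or a replaced point on an edge at $y$. These vertices form a connected subgraph of $H/X$, so the bags containing them form a subtree. We thus have a tree decomposition of $G_Z/X$. ∎

#### 2.2.5 Approximation Bound

**Lemma 9.** *For a suitable $q=O_*(1)$, Algorithm 1 returns a walk of cost at most $(1+4\delta)OPT_c$ in time $2^{O_*(1)}n^{O(1)}$.*

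*Proof.* Line 4 asks for a cheapest connected multigraph with even degrees that uses edges of $G_Z/X$ and contains all required vertices. No edge is needed more than twice, since removing two of three copies preserves parity and connectivity.

The standard dynamic program on a tree decomposition solves this problem. For each bag, it records which vertices are used, their parities, and how they are connected. For treewidth $\tau$, finding the decomposition and running the program take time $2^{O(\tau\log\tau)}n^{O(1)}$. By Lemma 8, this is within the stated bound. All other lines take polynomial time.

To bound the cost, take an optimal walk, route its steps in $G$, split them at the guards, and contract $X$. By Observations 2(1) and 7(1), the solution in line 4 costs at most $(1+\delta)OPT_c$.

In line 5, regard the chosen edges as edges of $G_Z$. Each visited component of $X$ contains an even number of vertices of odd degree. Take a spanning tree of this component. Add one copy of each tree edge that has an odd number of these vertices on either side, and two copies of every other tree edge.

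The result is connected, has even degrees and contains $P$. An Euler tour of it costs at most $(1+\delta)OPT_c+2\omega(X)$. It uses every edge at most twice, so it visits each guard $O_*(1)$ times.

By (1) with $\eta=\delta$, and by (5), the cost after line 6 is at most
$$(1+\delta)\bigl((1+\delta)OPT_c+2\omega(X)\bigr)+O_*\Bigl(\sum_{z\in Z}b(z)\Bigr).$$
By Observation 7(2), this is at most $(1+3\delta)OPT_c+O_*(OPT_c)/q$. We choose $q=O_*(1)$ so that the last term is at most $\delta\,OPT_c$. ∎

Taking $\delta$ to be a small constant multiple of $\varepsilon$ gives our first result.

**Theorem 10.** *Fix $\alpha>1$. For $C\ge0$ and $0<\varepsilon<1$, Priced TSP has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $2^{\mathrm{poly}((C+1)/\varepsilon)}n^{O(1)}$. In particular, Rev-TSP$(2,\alpha)$ has a PTAS with running time $2^{(1/\varepsilon)^{O(1)}}n^{O(1)}$.*

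## 3 Approximation Scheme for TSP$(2,\alpha)$

We now turn to tours. Let $OPT$ be the minimum weight of a tour, and fix $0<\varepsilon<1$. With $\kappa$ as in (1), put
$$C=2^{\alpha+1}+\kappa\,\varepsilon^{1-\alpha},\qquad\delta=\varepsilon/C.$$

### 3.1 The Local Search Algorithm

The algorithm starts from the walk of Section 2 and removes its repeated visits one at a time. Before each removal it runs a local search.

Consider two steps $(a,a')$ and $(b,b')$, directed consistently with one of the two orientations of the sequence, such that $|aa'|\ge|bb'|$. We call them *swappable* if
$$|ab|<|bb'|\quad\text{and}\quad|a'b'|<|aa'|.$$
A *swap* replaces them by $ab$ and $a'b'$, reversing the portion in between. It keeps the same visits and lowers the weight.

Each visit has a *position* and a *label*, both in $P$ and initially equal. Lengths and weights are measured between positions. Positions do not change until the last line, so we lose the factor $1+\varepsilon$ from (1) only once. Let $h(u)$ be the current number of visits with label $u$.

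**Algorithm 3: Local Search**

1. Compute a walk $W$ by Algorithm 1.
2. While some $u$ has $h(u)\ge2$:
   - (a) Choose such a $u$ with the smallest $r(u)$, and put $t=r(u)$.
   - (b) Perform swaps until no two steps are swappable.
   - (c) Delete a visit whose label $y$ lies in $D(u,t)$ and whose two steps have length at most $t$.
   - (d) If now $h(y)=0$, change the label of one visit from $u$ to $y$.
3. Move every visit to its label, and return the resulting tour.

### 3.2 Analysis of the Local Search Algorithm

The next lemma will guarantee that line 2(c) can be carried out. We defer its proof to Section 3.2.1.

**Lemma 11.** *Line 2(b) ends after polynomially many swaps. Afterward, for every $t>0$, every disk of radius $2t$ contains the positions of at most $N$ visits that are incident to a step longer than $t$.*

Define the *excess* of the current sequence as $\sum_u(h(u)-1)r(u)^\alpha$. Let $\mathrm{ex}(W)$ be its initial value.

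**Lemma 12.** *Algorithm 3 returns a tour of weight at most $(1+\varepsilon)w(W)+C\cdot\mathrm{ex}(W)$.*

*Proof.* After every iteration, all values $h(\cdot)$ are at least 1, and none is larger than before. Hence the values of $t$ are nondecreasing.

A visit relabeled in line 2(d) is the only one with its new label, and it stays so as long as it exists. It is therefore never relabeled again. Its position is its old label $u$, which is within distance $t$ of its new label. It follows that in every iteration, each visit has its position within the current $t$ of its label.

The disk $D(u,t)$ contains at least $N+1$ points of $P$. They are the labels of at least $N+1$ visits, all positioned in $D(u,2t)$. By Lemma 11, one of these has both steps of length at most $t$. Thus line 2(c) can be carried out, and it raises the weight by at most $(2t)^\alpha$. Each iteration removes one visit, so the loop ends with $h(u)=1$ for all $u$.

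Each iteration also lowers the excess by at least $t^\alpha$. If $h(y)\ge2$ before the deletion, the excess drops by $r(y)^\alpha$, and $r(y)\ge t$ by the choice of $u$. Otherwise line 2(d) applies, and the excess drops by $r(u)^\alpha=t^\alpha$. So the sum of $t^\alpha$ over all iterations is at most $\mathrm{ex}(W)$.

Before line 3, the weight is therefore at most $w(W)+2^\alpha\mathrm{ex}(W)$. The distances $d_i$ moved in line 3 satisfy $\sum_i d_i^\alpha\le\mathrm{ex}(W)$, since each iteration relabels at most one visit. By (1), the tour has weight at most
$$(1+\varepsilon)\bigl(w(W)+2^\alpha\mathrm{ex}(W)\bigr)+\kappa\,\varepsilon^{1-\alpha}\mathrm{ex}(W)\le(1+\varepsilon)w(W)+C\cdot\mathrm{ex}(W).\qquad∎$$

**Lemma 13.** *The returned tour has weight at most $(1+O(\varepsilon))OPT$.*

*Proof.* Recall that $R=\sum_u r(u)^\alpha$. Every walk satisfies
$$c(W)=w(W)+C\cdot\mathrm{ex}(W)+CR .$$
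An optimal tour has no excess, so $OPT_c\le OPT+CR$. By Lemma 9, the walk from line 1 satisfies
$$w(W)+C\cdot\mathrm{ex}(W)\le(1+4\delta)(OPT+CR)-CR=(1+4\delta)OPT+4\varepsilon R .$$
By Observation 1(2), $R=O(w(T))=O(OPT)$. The right side is thus $(1+O(\varepsilon))OPT$, and Lemma 12 completes the proof. ∎

The quantity $(C+1)/\delta$ is polynomial in $1/\varepsilon$. The walk $W$ has polynomially many visits, so lines 2 and 3 take polynomial time. Rescaling $\varepsilon$ gives our main result.

**Theorem 14.** *For every fixed $\alpha>1$, there is a deterministic algorithm that, given $n$ points in the plane and $0<\varepsilon<1$, computes a $(1+\varepsilon)$-approximate solution of TSP$(2,\alpha)$ in time $2^{(1/\varepsilon)^{O(1)}}n^{O(1)}$. In particular, the traveling salesman problem under squared Euclidean distances has a PTAS in the plane.*

#### 3.2.1 Proof of Lemma 11

Rank the $O(n^2)$ distances between points of $P$, including zero, in increasing order. A swap replaces each of two steps by a strictly shorter one, so it lowers the sum of the ranks of the steps. A sequence with $m$ visits therefore allows $O(mn^2)$ swaps.

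Now suppose that no two steps are swappable, and fix an orientation. Cover the given disk of radius $2t$ by $24^2$ squares of side $t/6$. Divide the directions into twelve classes of width $30^\circ$.

Suppose that two steps $(a,a')$ and $(b,b')$ start in the same square and have directions in the same class. Let their lengths be $A\ge B>t$. Then $|ab|<t/4<B$, and
$$|a'b'|\le|ab|+|(a'-a)-(b'-b)|\le t/4+(A-B)+2B\sin15^\circ<A .$$
So the two steps are swappable, a contradiction.

Hence at most $12\cdot24^2$ steps longer than $t$ start in the disk. By the same argument for the opposite orientation, at most as many end in it. The number of visits in question is at most $2\cdot12\cdot24^2=N$. ∎

## References

1. I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9, 1993.
2. T. Andreae. On the traveling salesman problem restricted to inputs satisfying a relaxed triangle inequality. *Networks* 38, 2001.
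3. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45, 1998.
4. S. Arora, M. Grigni, D. Karger, P. Klein and A. Woloszyn. A polynomial-time approximation scheme for weighted planar graph TSP. *SODA*, 1998.
5. S. Bandyapadhyay and K. Varadarajan. On variants of $k$-means clustering. *SoCG*, 2016.
6. Y. Bartal, L.-A. Gottlieb and R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. *SIAM J. Comput.* 45, 2016.
7. M. Bender and C. Chekuri. Performance guarantees for the TSP with a parameterized triangle inequality. *Inf. Process. Lett.* 73, 2000.
8. M. de Berg, F. van Nijnatten, R. Sitters, G. Woeginger and A. Wolff. The traveling salesman problem under squared Euclidean distances. *STACS*, 2010.
9. V. Bhattiprolu and S. Har-Peled. Separating a Voronoi diagram via local search. *SoCG*, 2016.
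10. B. Chandra, H. Karloff and C. Tovey. New results on the old $k$-opt algorithm for the traveling salesman problem. *SIAM J. Comput.* 28, 1999.
11. V. Cohen-Addad, P. Klein and C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. *SIAM J. Comput.* 48, 2019.
12. E. Demaine, M. Hajiaghayi and B. Mohar. Approximation algorithms via contraction decomposition. *Combinatorica* 30, 2010.
13. D. Eppstein and H. Khodabandeh. On the edge crossings of the greedy spanner. *SoCG*, 2021.
14. Z. Friggstad, M. Rezapour and M. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. *SIAM J. Comput.* 48, 2019.
15. S. Funke, S. Laue, Z. Lotker and R. Naujoks. Power assignment problems in wireless communication: covering points by disks, reaching few receivers quickly, and energy-efficient travelling salesman tours. *Ad Hoc Networks* 9, 2011.
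16. M. Held and R. Karp. The traveling-salesman problem and minimum spanning trees. *Oper. Res.* 18, 1970.
17. A. Itai, C. Papadimitriou and J. Szwarcfiter. Hamilton paths in grid graphs. *SIAM J. Comput.* 11, 1982.
18. S. Kisfaludi-Bak and D. Marx. Approximation schemes for Subset TSP and Steiner Tree on geometric intersection graphs. arXiv:2603.26397, 2026.
19. P. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. *SIAM J. Comput.* 37, 2008.
20. J. Mitchell. Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems. *SIAM J. Comput.* 28, 1999.
21. T. Mömke. An improved approximation algorithm for the traveling salesman problem with relaxed triangle inequality. *Inf. Process. Lett.* 115, 2015.
22. S. Rao and W. Smith. Approximating geometrical graphs via "spanners" and "banyans". *STOC*, 1998.
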